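\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\textbf{A two-point proof of the interior estimate\\
for Hessian quotient equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
{\renewcommand{\thefootnote}{}%
\footnotetext{\textit{Keywords.} Hessian quotient equation; interior
Hessian estimate; two-point maximum principle.}%
\footnotetext{\textit{2020 Mathematics Subject Classification.}
35J60, 35B45, 35B50.}}

\begin{abstract}
We give a short proof of the theorem of Qiu and Yan that admissible
solutions of $\sigma_k(D^2u)/\sigma_l(D^2u)=1$, $k-l\in\{1,2\}$, satisfy
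an interior Hessian estimate in every dimension. The proof differentiates
the equation once and applies the maximum principle once, to the
first-order Taylor remainder of $u$. The resulting bound is exponential
in the square of the Lipschitz constant of $u$.
\end{abstract}

\section{Introduction}

Write $\sigma_j$ for the $j$-th elementary symmetric function of a vector
$\lambda\in\mathbb R^n$, or of the eigenvalues of a real symmetric matrix,
and put $\sigma_0=1$. In either setting, $\Gamma_k$ is the cone on which
$\sigma_1,\ldots,\sigma_k$ are all positive. This paper concerns the
equations
\begin{equation}\label{eq:equation}
 \frac{\sigma_k(D^2u)}{\sigma_l(D^2u)}=1,\qquad
 D^2u\in\Gamma_k,\qquad 0\le l<k\le n.
\end{equation}

For $\sigma_2(D^2u)=1$, the interior Hessian estimate is due to Heinz
\cite{Heinz} when $n=2$, to Warren--Yuan \cite{WY} when $n=3$, to
Shankar--Yuan \cite{SY} when $n=4$, and to Li--Wu \cite{LWquadratic} in
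general. No such estimate holds when $k-l\ge3$; see Pogorelov
\cite{Pogorelov}, Urbas \cite{Urbas}, Lu \cite{Lu}, and
\cite[Remark~1.2]{QY}.

For quotients with $k-l\in\{1,2\}$, convex solutions were treated by Lu
\cite{Lu} when $k=n$ and by Li--Wu \cite{LWconvex} for general $k$.
Dong--Zhang \cite{DZ} allowed semiconvex solutions, and Wu \cite{Wu}
allowed all admissible solutions when $2k>n$. Qiu and Yan \cite{QY} removed
these restrictions, and Li and Wu \cite{LWquotient} then found a second
proof. Our purpose is to give an elementary proof of the theorem of Qiu and
Yan, in the following form.

\begin{theorem}\label{thm:main}
Suppose that $2\le k\le n$ and $k-l\in\{1,2\}$. If $u\in C^3(B_1)$ solves
\eqref{eq:equation} and $|Du|\le K$ in $B_1$, then
\[
 \sup_{B_{1/2}}|D^2u|\le\exp\bigl(C(n,k)(1+K)^2\bigr).
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.1]{QY}, which assumes $u\in C^4(B_1)$ and
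$\|u\|_{L^\infty}+\|Du\|_{L^\infty}\le K$, and leaves the dependence on $K$
unspecified. The only results quoted in our proof are the classical
algebraic facts (A)--(C) of Section~\ref{sec:algebra}.
\end{remark}

Two lines of earlier work are relevant here.

\emph{Comparison functions and separation.}
Both earlier proofs of the full theorem build on the method of
\cite{LWquadratic}. They solve an auxiliary nonlinear Dirichlet problem,
and use a gradient estimate and a boundary modulus for its solution $v$.
Integration by parts bounds $v-u$ from below on a small ball, and a
maximum principle spreads this bound to $B_{1/2}$. Qiu and Yan finish with
a Jacobi-type inequality and a Pogorelov estimate. Li and Wu finish with a
doubling inequality and the compactness argument of \cite{SY}, which rests
on an Alexandrov-type theorem and Savin's small perturbation theorem. The
proof below needs none of these steps.

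\emph{Maximum principles in several points.}
Doubling the variables, with a concave modulus and a quadratic
localization term, is the method of Ishii--Lions \cite{IL}. The two-point
quantity we use is $u(y)-u(x)-Du(x)\cdot(y-x)$. For fixed $y$ it is the
radial-derivative function of Guan--Qiu \cite{GQ}. With both points free,
it is the analogue for graphs of the quantity in the noncollapsing
estimates of Andrews \cite{Andrews} and Andrews--Langford--McCoy
\cite{ALM}.

The work closest to ours in method is that of Hung, Liu and Trudinger
\cite{HLT}. They prove the interior estimate for $\sigma_2(D^2u)=f$ in all
dimensions, with Dini data, by comparing a three-point difference of $u$
with a logarithmic profile plus a quadratic penalty. Up to the exact choice
of profile and penalty, our test function is the normalized limit of theirs
as two of the three points merge. They also report an earlier two-point
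proof of their own for the $\sigma_2$ and Monge--Amp\`ere equations, which
differentiates the equation once; we know that proof only from its
description in \cite{HLT}. Thus the general strategy is not new. The
argument of \cite{HLT} uses a reflected variation, together with a lower
bound for one linearized coefficient that is derived from identities for
$\sigma_2$. Our contribution is to replace these by Steps~2 and~3 below,
which are shorter and work for every $k$.

For $l=k-1$ and $F=\sigma_k/\sigma_{k-1}$, the argument runs as follows.

\medskip
\noindent\textit{1. The test function.}
It is enough to show that
\begin{equation}\label{eq:Phi}
 \Phi(x,h)=u(x+h)-u(x)-Du(x)\cdot h-g(|h|)-a|h||x|^2
\end{equation}
is nonpositive, where $g(0)=g'(0)=0$ and $1/g''$ is affine with a large
slope $1/\varepsilon$. The gradient bound forces a positive maximum to be
interior, say at $h=se_1$ with $s>0$.

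\medskip
\noindent\textit{2. A matrix inequality.}
Move $x$ in any direction, and move $x+h$ by the projection of that
direction onto $e_1^\perp$. The second derivative test then bounds a matrix
obtained from $D^2u(x+h)$ by raising the $(1,1)$ entry and erasing the
rest of the first row and column. By concavity, the value of $F$ at this
matrix is less than $1+2nas$.

\medskip
\noindent\textit{3. Growth in one entry.}
As a function of that entry, $F$ is fractional linear. Newton's inequality
shows that raising the entry increases $F$ by at least
$s/(8k\varepsilon)$. For small $\varepsilon$ this contradicts Step~2.

\medskip
Sections~\ref{sec:algebra} and~\ref{sec:two-point} each prove one lemma,
and Section~\ref{sec:adjacent} combines the two. The case $l=k-2$ is
deduced in Section~\ref{sec:gap-two}. Section~\ref{sec:lipschitz}, which is
not needed for Theorem~\ref{thm:main}, extends the proof to variable
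right-hand sides.

\section{Preliminaries}\label{sec:algebra}

Fix $2\le k\le n$. Let $F=\sigma_k/\sigma_{k-1}$ and
$F^{ij}(X)=\partial F/\partial X_{ij}$. Both $F$ and $\Gamma_k$ are
invariant under orthogonal conjugation. We use three classical facts. For
(A) and (B), see \cite[Section~2]{HS} and \cite[Sections~1 and~3]{CNS}; for
(C), see \cite{HLP}.
\begin{enumerate}
\item[(A)] The matrix cone $\Gamma_k$ is convex and is preserved by adding
positive semidefinite matrices. If one entry is deleted from a vector in
$\Gamma_k$, the remaining vector has $\sigma_j>0$ for $0\le j\le k-1$.
\item[(B)] On the matrix cone $\Gamma_k$, the function $F$ is concave and
$(F^{ij})\ge0$.
\item[(C)] (Newton's inequality.) Every $\kappa\in\mathbb R^{n-1}$ satisfies
$\sigma_k(\kappa)\sigma_{k-2}(\kappa)\le\frac{k-1}{k}\sigma_{k-1}(\kappa)^2$,
with the convention $\sigma_n(\kappa)=0$.
\end{enumerate}
Since $F$ is concave and homogeneous of degree one,
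\begin{equation}\label{eq:tangent}
 F^{ij}(X)X_{ij}=F(X),\qquad F(Z)\le F^{ij}(X)Z_{ij}
 \qquad(X,Z\in\Gamma_k).
\end{equation}
The identity $\sum_i\sigma_j^{ii}=(n-j+1)\sigma_{j-1}$ gives
\begin{equation}\label{eq:trace}
 \sum_iF^{ii}
 =(n-k+1)-(n-k+2)\frac{\sigma_k\sigma_{k-2}}{\sigma_{k-1}^2}<n
 \qquad\text{on }\Gamma_k.
\end{equation}

For a symmetric matrix $Y$, let $Y'$ be $Y$ with its first row and column
removed. We write $t\oplus Y'$ for the block diagonal matrix with blocks
$t\in\mathbb R$ and $Y'$. The next lemma is an integrated form of the known
bound $F^{ii}(1+|\lambda_i|)^2\ge c$ (compare \cite[Lemma~2.1]{QY}), in
which $e_1$ need not be an eigenvector. We prove it directly.

\begin{lemma}\label{lem:growth}
Let $Y\in\Gamma_k$ with $F(Y)\ge1$, and let
$\mu\ge\nu\ge\max\{Y_{11},1\}$. Then $\mu\oplus Y'\in\Gamma_k$ and
\[
 F(\mu\oplus Y')\ge F(Y)+\frac1{4k}\Bigl(\frac1\nu-\frac1\mu\Bigr).
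\]
\end{lemma}

\begin{proof}
With $R=\operatorname{diag}(-1,1,\ldots,1)$ we have
$Y_{11}\oplus Y'=\frac12(Y+RYR)$. Hence, by (A) and (B),
\[
 t\oplus Y'\in\Gamma_k
 \quad\text{and}\quad
 f(t):=F(t\oplus Y')\ge F(Y)\ge1
 \qquad\text{for all }t\ge Y_{11}.
\]
Put $p_j=\sigma_j(Y')$. Then $p_{k-1},p_{k-2}>0$ by (A), and
\[
 f(t)=\frac{p_{k-1}t+p_k}{p_{k-2}t+p_{k-1}}.
\]
Letting $t\to\infty$ shows that $p_{k-2}\le p_{k-1}$. For $t\ge\nu\ge1$,
(C) therefore gives
\[
 f'(t)=\frac{p_{k-1}^2-p_kp_{k-2}}{(p_{k-2}t+p_{k-1})^2}
 \ge\frac1{k(t+1)^2}\ge\frac1{4kt^2}.
\]
Integrate from $\nu$ to $\mu$ and use $f(\nu)\ge F(Y)$.
\end{proof}

\section{A two-point matrix inequality}\label{sec:two-point}

The following lemma is pure calculus and does not involve the equation. In
it, $u$ is any $C^3$ function, $g$ is any $C^2$ function, and $a$ is a
constant.

\begin{lemma}\label{lem:two-point}
Suppose that the function $\Phi$ in \eqref{eq:Phi} has an interior local
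maximum at $(x,h)$, where $h=se_1$ and $s>0$. Set
\[
 X=D^2u(x),\qquad Y=D^2u(x+h),\qquad
 \mu=\frac{g'(s)+a|x|^2}{s},\qquad \nu=g''(s).
\]
Then $Y_{11}\le\nu$ and
\begin{equation}\label{eq:matrix}
 (2\mu-\nu)\oplus Y'\le X+sD^2u_1(x)+2asI.
\end{equation}
\end{lemma}

\begin{proof}
Let $w(z)=u_1(z)+a|z|^2$. The conditions $D_h\Phi=0$ and $D_x\Phi=0$ read
\[
 Du(x+h)-Du(x)=s\mu e_1,\qquad Du(x+h)-Du(x)=sDw(x),
\]
respectively. Thus $Dw(x)=\mu e_1$.

Given $\xi\in\mathbb R^n$ and $\theta\in\mathbb R$, put
$\zeta=\xi+\theta e_1$. For small $|t|$,
\[
 \Phi(x+t\xi,h+t\theta e_1)
 =u(x+h+t\zeta)-u(x+t\xi)-g(s+t\theta)-(s+t\theta)\,w(x+t\xi).
\]
This function of $t$ has a local maximum at $0$. Differentiating twice and
using $Dw(x)\cdot\xi=\mu\xi_1$, we get
\[
 Y\zeta\cdot\zeta-\nu\theta^2-2\mu\theta\xi_1
 \le\bigl(X+sD^2w(x)\bigr)\xi\cdot\xi .
\]
The choice $\xi=0$, $\theta=1$ gives $Y_{11}\le\nu$. For arbitrary
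$\xi=(\xi_1,\xi')$, choose $\theta=-\xi_1$. Then $\zeta=(0,\xi')$, and the
left side equals $(2\mu-\nu)\xi_1^2+Y'\xi'\cdot\xi'$. Since
$D^2w=D^2u_1+2aI$, this is \eqref{eq:matrix}.
\end{proof}

\section{The adjacent interior estimate}\label{sec:adjacent}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $l=k-1$]
Replacing $K$ by $K+1$, we may assume $K\ge1$. Translate a given point of
$B_{1/2}$ to the origin. Then $u$ is a solution near $\overline B_{1/2}$,
and we must bound $|D^2u(0)|$. Set
\begin{equation}\label{eq:constants}
 a=32K,\qquad \varepsilon=\frac1{16nka},\qquad
 M=e^{3K/\varepsilon},\qquad
 r=\varepsilon\Bigl(1-\frac1M\Bigr)<\frac14,
\end{equation}
and define $g$ on $[0,r]$ by
\[
 g(0)=g'(0)=0,\qquad \frac1{g''(s)}=\frac1M+\frac s\varepsilon .
\]
The function $g''$ is convex and decreases from $M$ to $1$, and
$g'(r)=\varepsilon\log M=3K$.

We claim that $\Phi\le0$ on $\overline B_{1/4}\times\overline B_r$.
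Otherwise $\Phi$ has a positive maximum over this set at some point
$(x,h)$. The gradient bound gives
\[
 0<\Phi(x,h)\le|h|\bigl(2K-a|x|^2\bigr),
\]
so $h\ne0$ and $|x|<1/4$. On $|h|=r$, the outward radial derivative of
$\Phi$ in $h$ is at most $2K-g'(r)<0$, so $|h|<r$. The maximum is therefore
interior. After a rotation, $h=se_1$ with $0<s<r$.

Let $X,Y,\mu,\nu$ be as in Lemma~\ref{lem:two-point}. Then
$\nu\ge\max\{Y_{11},1\}$. By the convexity of $g''$,
\[
 \mu\ge\frac1s\int_0^sg''(t)\,dt\ge g''(s/2)>\nu,
 \qquad\text{and hence}\qquad
 \frac1\nu-\frac1\mu\ge\frac s{2\varepsilon}.
\]
Lemma~\ref{lem:growth} now shows that $\mu\oplus Y'\in\Gamma_k$ and
\begin{equation}\label{eq:lower}
 F(\mu\oplus Y')\ge F(Y)+\frac s{8k\varepsilon}=1+2nas.
\end{equation}
On the other hand, $\mu\le2\mu-\nu$, and differentiating $F(D^2u)=1$ gives
$F^{ij}(X)u_{1ij}(x)=0$. By \eqref{eq:tangent}, \eqref{eq:matrix} and
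\eqref{eq:trace},
\begin{equation}\label{eq:upper}
 \begin{aligned}
 F(\mu\oplus Y')
 &\le F^{ij}(X)\bigl(X_{ij}+su_{1ij}(x)+2as\delta_{ij}\bigr)\\
 &=1+2as\sum_iF^{ii}(X)<1+2nas.
 \end{aligned}
\end{equation}
This contradicts \eqref{eq:lower} and proves the claim.

Taking $x=0$ in the claim, we find
\[
 u(h)-u(0)-Du(0)\cdot h\le g(|h|)\le\frac M2|h|^2\qquad(|h|\le r),
\]
so $D^2u(0)\le MI$. Since $|D^2u|^2=\sigma_1^2-2\sigma_2$ and
$\sigma_1,\sigma_2>0$, we conclude that
\[
 |D^2u(0)|\le\Delta u(0)\le nM=n\exp(1536\,nkK^2).\qedhere
\]
\end{proof}

\section{The gap-two equation}\label{sec:gap-two}

The reduction to the adjacent case is that of Qiu and Yan
\cite[Section~8]{QY}, who trace the lifting to Dong--Xu--Zhang \cite{DXZ}
and Li--Wu \cite{LWconvex}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $l=k-2$]
On the unit ball of $\mathbb R^{n+1}$, let $U(x,t)=u(x)+t^2/2$. Then
$|DU|\le K+1$ and $\sigma_j(D^2U)=\sigma_j(D^2u)+\sigma_{j-1}(D^2u)$ for
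$1\le j\le k$. It follows that $D^2U\in\Gamma_k$, and that the equation
$\sigma_k(D^2u)=\sigma_{k-2}(D^2u)$ becomes
$\sigma_k(D^2U)=\sigma_{k-1}(D^2U)$. Apply the case already proved to $U$,
and note that $|D^2u(x)|\le|D^2U(x,0)|$.
\end{proof}

\section{Variable right-hand sides}\label{sec:lipschitz}

The contradiction between \eqref{eq:lower} and \eqref{eq:upper} survives
any error of order $s$, provided $\varepsilon$ is decreased. This allows a
variable right-hand side, with a bound that involves only its first
derivatives.

\begin{proposition}
Suppose that $2\le k\le n$ and $k-l\in\{1,2\}$. Let $u\in C^3(B_1)$ and
$\psi\in C^1(B_1)$ satisfy
\[
 D^2u\in\Gamma_k,\qquad
 \frac{\sigma_k(D^2u)}{\sigma_l(D^2u)}=\psi^{k-l},\qquad
 \psi\ge1,\qquad |Du|\le K,\qquad |D\psi|\le K.
\]
Then $\sup_{B_{1/2}}|D^2u|\le\exp\bigl(C(n,k)(1+K)^2\bigr)$.
\end{proposition}

\begin{proof}
Let $W=D^2u$ if $l=k-1$, and let $W$ be the $(n+1)\times(n+1)$ matrix
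$D^2u\oplus\psi$ if $l=k-2$. In both cases $W\in\Gamma_k$ and $F(W)=\psi$.
In the second case this follows from
\[
 \sigma_k(W)-\psi\sigma_{k-1}(W)=\sigma_k(D^2u)-\psi^2\sigma_{k-2}(D^2u)=0.
\]
Repeat Section~\ref{sec:adjacent} with $\varepsilon=1/(16(n+2)ka)$ in
\eqref{eq:constants}. At a positive maximum of $\Phi$,
\[
 \mu\oplus W(x+h)'\le W(x)+s\,\partial_1W(x)+2asI.
\]
For the block $D^2u$ this follows from \eqref{eq:matrix}. For the extra
diagonal entry it follows from
$\psi(x+h)\le\psi(x)+s\psi_1(x)+2Ks$ and $K\le a$. We have
$F(W(x+h))\ge\max\{1,\psi(x)-Ks\}$ and
$F^{ij}(W)\,\partial_1W_{ij}=\psi_1\le K$, so \eqref{eq:lower} and
\eqref{eq:upper} become
\[
 \psi(x)-Ks+2(n+2)as\le F\bigl(\mu\oplus W(x+h)'\bigr)
 <\psi(x)+Ks+2(n+1)as.
\]
This forces $a<K$, which is false. Hence $\Phi\le0$, and the Hessian bound
follows as before.
\end{proof}

\section*{Use of artificial intelligence}
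The argument and the text of this paper were produced by an AI system.

\begingroup
\small
\begin{thebibliography}{99}

\bibitem{Andrews}
B.~Andrews, \emph{Noncollapsing in mean-convex mean curvature flow},
Geom. Topol. \textbf{16} (2012), 1413--1418.

\bibitem{ALM}
B.~Andrews, M.~Langford, and J.~McCoy, \emph{Non-collapsing in fully
non-linear curvature flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{30} (2013), 23--32.

\bibitem{CNS}
L.~Caffarelli, L.~Nirenberg, and J.~Spruck, \emph{The Dirichlet problem for
nonlinear second order elliptic equations, III: Functions of the eigenvalues
of the Hessian}, Acta Math. \textbf{155} (1985), 261--301.

\bibitem{DXZ}
W.~Dong, S.~Xu, and R.~Zhang, \emph{Pogorelov interior estimates for
sum-of-Hessians equations}, arXiv:2603.15345.

\bibitem{DZ}
W.~Dong and R.~Zhang, \emph{Interior Hessian estimates for Hessian quotient
equations}, arXiv:2608.19087.

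\bibitem{GQ}
P.~Guan and G.~Qiu, \emph{Interior $C^2$ regularity of convex solutions to
prescribing scalar curvature equations}, Duke Math. J. \textbf{168} (2019),
1641--1663.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya, \emph{Inequalities}, 2nd ed.,
Cambridge University Press, 1952.

\bibitem{Heinz}
E.~Heinz, \emph{On elliptic Monge--Amp\`ere equations and Weyl's embedding
problem}, J. Analyse Math. \textbf{7} (1959), 1--52.

\bibitem{HS}
G.~Huisken and C.~Sinestrari, \emph{Convexity estimates for mean curvature
flow and singularities of mean convex surfaces}, Acta Math. \textbf{183}
(1999), 45--70.

\bibitem{HLT}
J.-Y. Hung, J.~Liu, and N.~Trudinger, \emph{A new approach to interior
estimates for fully nonlinear elliptic equations}, arXiv:2610.15457.

\bibitem{IL}
H.~Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear
second-order elliptic partial differential equations}, J. Differential
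Equations \textbf{83} (1990), 26--78.

\bibitem{LWconvex}
Z.~Li and K.~Wu, \emph{A concavity inequality and interior $C^2$ estimate
for Hessian quotient equations}, arXiv:2608.17405.

\bibitem{LWquadratic}
Z.~Li and K.~Wu, \emph{Interior Hessian estimates for the quadratic Hessian
equation}, arXiv:2608.23233.

\bibitem{LWquotient}
Z.~Li and K.~Wu, \emph{Interior Hessian estimates for $k$-convex solutions
of Hessian quotient equations}, arXiv:2610.18252.

\bibitem{Lu}
S.~Lu, \emph{Interior $C^2$ estimate for Hessian quotient equation in
general dimension}, Ann. PDE \textbf{11} (2025).

\bibitem{Pogorelov}
A.~V. Pogorelov, \emph{The Minkowski multidimensional problem},
V.~H. Winston \& Sons, Washington, DC, 1978.

\bibitem{QY}
G.~Qiu and J.~Yan, \emph{Interior estimates for Hessian quotient equations},
arXiv:2609.24549.

\bibitem{SY}
R.~Shankar and Y.~Yuan, \emph{Hessian estimates for the sigma-2 equation in
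dimension four}, Ann. of Math. (2) \textbf{201} (2025), 489--513.

\bibitem{Urbas}
J.~Urbas, \emph{On the existence of nonclassical solutions for two classes
of fully nonlinear elliptic equations}, Indiana Univ. Math. J. \textbf{39}
(1990), 355--382.

\bibitem{WY}
M.~Warren and Y.~Yuan, \emph{Hessian estimates for the sigma-2 equation in
dimension 3}, Comm. Pure Appl. Math. \textbf{62} (2009), 305--321.

\bibitem{Wu}
K.~Wu, \emph{Interior Hessian estimates for $k$-convex solutions of Hessian
quotient equations with $2k>n$}, arXiv:2609.23006.

\end{thebibliography}
\endgroup

\end{document}
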